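\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cha}{char}

\begin{document}
\title[Non-Archimedean functions in the geometric language]{Uniform interpretation of the integers in rings of non-Archimedean functions over the geometric language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one set of positive existential formulas interprets the ring of integers in all rings of non-Archimedean entire functions, of every characteristic including zero. The language is that of rings with a predicate for non-constant functions; it has no symbol for the variable. In positive characteristic we prove the same for rings of meromorphic functions. As an intermediate step we solve the Pell equation with an arbitrary non-constant entire parameter, answering a question of Garcia-Fritz and Pasten. We also deduce that the existence of non-Archimedean entire curves on quasi-affine varieties is undecidable.
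\end{abstract}

\maketitle

\section{Introduction and results}\label{SecIntro}

The purpose of this article is to remove three restrictions from a theorem of Garcia-Fritz and Pasten \cite{GP} on the Diophantine theory of non-Archimedean entire functions: the symbol for the variable, the hypothesis of positive characteristic and, when the characteristic is positive, the absence of poles. We start by fixing notation.

Throughout, $R$ is an integral domain with a non-Archimedean absolute value, possibly trivial. The ring of entire functions over $R$ is
$$
\Acal_R=\Big\{\sum_{n\ge0}c_nt^n\in R[[t]] : |c_n|r^n\to0\text{ for every }r>0\Big\},
$$
and its fraction field $\Mcal_R$ is the field of meromorphic functions. A function is \emph{constant} if it lies in the fraction field of $R$. By a \emph{ring of entire functions} (respectively, \emph{of meromorphic functions}) we mean any subring of some $\Acal_R$ (respectively, $\Mcal_R$) that contains $1$ and a non-constant element.

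Thus $\Z[t]$, $\C[t]$ and $\Acal_{\C_p}$ are rings of entire functions. Entire functions of several variables are also covered, because $t_i\mapsto u_it$ embeds them in $\Acal_{R[u_1,\dots,u_n]}$ (with the Gauss norm) and keeps non-constant functions non-constant.

We consider the languages
$$
L_t=\{0,1,t,+,\cdot,=\}\qquad\text{and}\qquad L_T=\{0,1,+,\cdot,=,T\},
$$
where $T(f)$ says that $f$ is non-constant. The second is known as the \emph{geometric} language. Its positive existential sentences ask for curves on varieties defined over $\Z$, with no preferred parametrization. The following question is left open in Section 8.2 of \cite{GP}.

\begin{problem}\label{ProblemGeom}
Is the positive existential theory of $\Acal_R$ over $L_T$ decidable?
\end{problem}

Here is a summary of earlier work. Over $L_t$, undecidability is due to Denef \cite{Denef0,Denefp} for polynomial rings, to Lipshitz and Pheidas \cite{LipPhe} for $\Acal_{\C_p}$, and to Garcia-Fritz and Pasten \cite{GP} for every $\Acal_R$. The main theorem of \cite{GP} is a uniform positive existential interpretation of $\Z$ in the $L_t$-structures $\Acal_R$ of positive characteristic; characteristic zero is treated there by different formulas. Over $L_T$, Pheidas and Zahidi \cite{PZ} proved undecidability for polynomial rings, and Pasten, Pheidas and Vidaux \cite{PPV} obtained uniformity for polynomial rings of odd positive characteristic.

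For meromorphic functions, Vidaux \cite{Vidaux} (over $\C_p$) and Pasten \cite{Pasten} (in odd characteristic) proved undecidability over $L_t$ enlarged by a predicate for vanishing at $0$. There has been much recent progress on algebraic function fields; see Pasten and Vidaux \cite{PV} and Fehm \cite{Fehm}. In particular Fehm, relying on a companion paper, gives for each prime $p$ an existential formula that defines $k[u]$ in $k(t)$ for all $u\in k(t)$ and all algebraic extensions $k$ of $\F_p$. Undecidability of these fields over $L_T$ follows from his result.

Our main theorem answers Problem \ref{ProblemGeom} in the negative, with the same formulas in all characteristics.

\begin{theorem}\label{MainEntire}
The ring $(\Z;0,1,+,\cdot,=)$ is uniformly positive existentially interpretable in the class of $L_T$-structures formed by all rings of entire functions, of arbitrary characteristic. The same holds over $L_t$ for the rings of entire functions that contain $t$.
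\end{theorem}

The second assertion, which already contains the main theorem of \cite{GP}, is proved in Section \ref{SecFixed}. The first is proved in Section \ref{SecEntire}. In positive characteristic we can allow arbitrary poles.

\begin{theorem}\label{MainMero}
The ring $(\Z;0,1,+,\cdot,=)$ is uniformly positive existentially interpretable in the class of $L_T$-structures formed by all rings of meromorphic functions of positive characteristic.
\end{theorem}

The proof is in Section \ref{SecMero}. This class contains $\Mcal_R$ and $k(t)$ for all $R$ and all fields $k$ of positive characteristic. Compared with \cite{Pasten}, we need neither $t$ nor a vanishing predicate, and $p=2$ is allowed. Compared with \cite{Fehm}, the functions may be transcendental and the formulas do not depend on $p$.

\begin{corollary}\label{CorUndec}
Let $\mathcal C$ be a non-empty subclass of the class of $L_T$-structures in Theorem \ref{MainEntire} or in Theorem \ref{MainMero}. No algorithm decides whether a given positive existential $L_T$-sentence holds in
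\begin{itemize}
\item some member of $\mathcal C$;
\item every member of $\mathcal C$;
\item infinitely many members of $\mathcal C$ (for $\mathcal C$ infinite);
\item all but finitely many members of $\mathcal C$ (for $\mathcal C$ infinite).
\end{itemize}
\end{corollary}

An $L_T$-sentence prescribes which coordinates of a curve are non-constant. In Section \ref{SecFixed} we dispense with this too, and show that non-Archimedean Brody hyperbolicity is undecidable.

\begin{theorem}\label{ThmBrody}
There is an algorithm that attaches to each polynomial $G$ over $\Z$ a quasi-affine scheme $V_G$ of finite type over $\Z$ with the following property. For every complete algebraically closed non-Archimedean field $K$, there is a non-constant analytic map $\A^1_K\to V_G\otimes K$ if and only if $G$ has a zero in integers.
\end{theorem}

The proofs go as follows. We first find all entire solutions of $X^2+fXY+Y^2=1$ for an arbitrary non-constant entire $f$, which solves Problem 8.2 of \cite{GP}. As in Denef's work, the solutions give a copy of $(\Z,+)$. To define multiplication we vary the parameter $f$ within congruence classes, a device that goes back to Matiyasevich \cite{Mat}. This uses neither Frobenius nor B\"uchi's problem, so it is independent of the characteristic. It remains to identify the copies of $\Z$ attached to different parameters.

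For meromorphic functions the Pell equation has too many solutions, and we represent $s\in\Z$ by the pairs $(x,x^{p^s})$ instead. These are defined by Pasten's method \cite{Pasten}. The main point is an existential bound for heights, obtained by controlling orders of vanishing modulo a prime. That strategy is taken from work on Hilbert's tenth problem over $\Q$ \cite{Pheidas00,OpenAI,KPV} and is also the one followed in \cite{PV,Fehm}, but we use no result of those papers. Our way of carrying it out is a descent on curves of genus at most $3$ that have many explicit points. These curves were suggested by Ulmer's points on the Legendre curve \cite{Ulmer}.

\section{Uniform interpretation}\label{SecInterp}

We follow the terminology of \cite{PPV} and \cite[Section 2]{GP}. A uniform positive existential interpretation of $\Z$ in a class of structures is a list of positive existential formulas $\phi,\phi_0,\phi_1,\phi_=,\phi_+,\phi_\times$, without parameters, with the following property. For each structure in the class there is a surjection from the set defined by $\phi$ onto $\Z$ such that the other five formulas define the preimages of $\{0\}$, $\{1\}$, equality, and the graphs of addition and multiplication.

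Such a list effectively translates each positive existential sentence about $\Z$ into one that holds in all members of the class if the original is true, and in none otherwise. We will often use the DPRM theorem \cite{Mat}: every recursively enumerable subset of $\Z^k$ is positive existentially definable in the ring $\Z$. In particular, Corollary \ref{CorUndec} follows from Theorems \ref{MainEntire} and \ref{MainMero}.

In a ring $B$ of meromorphic functions, $b\ne0$ is equivalent to $\exists c\,T(bc)$. Hence, by clearing denominators, every existential formula of the language of rings about the fraction field of $B$ becomes a positive existential $L_T$-formula about $B$, independent of $B$. When working over $L_T$ we will therefore use inequations and quantifiers over the fraction field freely. The predicate $T$ will be applied only to elements of $B$.

An \emph{elementary system} is a finite system of equations of the forms $b_i=1$, $b_i+b_j=b_k$ and $b_ib_j=b_k$. Every positive existential formula of the language of rings is equivalent to a disjunction of existentially quantified elementary systems.

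\section{Non-Archimedean analytic functions}\label{SecAnalytic}

Every $R$ embeds isometrically in a complete algebraically closed field $K$. So from now on our rings are subrings of $\Acal=\Acal_K$ or of $\Mcal=\Mcal_K$. For the standard facts recalled in this section, see \cite{HuYang}.

\subsection{Entire functions}
For $r>0$, the rule $|\sum c_nt^n|_r=\max|c_n|r^n$ is a non-Archimedean absolute value on $\Acal$. The function $r\mapsto|g|_r$ is continuous and non-decreasing, and it tends to infinity if $g$ is non-constant. Every non-zero $g\in\Acal$ is a convergent product $ct^k\prod(1-t/\xi)$, with finitely many $\xi$ in each disc. In particular, entire functions without zeros are constant, and each meromorphic function is a quotient of entire functions without common zeros.

\begin{lemma}\label{LemmaDiv}
Let $f\in\Acal$ be non-constant and let $P,Q\in K[t]$ with $P\neq0$. If $P(f)$ divides $Q(f)$ in $\Acal$, then $P$ divides $Q$ in $K[t]$.
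\end{lemma}
\begin{proof}
Let $S$ be the remainder of $Q$ modulo $P$, and write $S(f)=P(f)g$ with $g\in\Acal$. Since $|f|_r\to\infty$ and $\deg S<\deg P$, we have $|g|_r\to0$. Hence $g=0$. As $f$ is transcendental over $K$, we get $S=0$.
\end{proof}

\subsection{Meromorphic functions and heights}
The quantities below are functions of $r\ge1$, and $O(1)$ denotes a bounded function of $r$. For $\xi\in K$ and $Z\subseteq K$ put
$$
\omega(\xi)=\max\Big\{0,\log\frac r{\max\{1,|\xi|\}}\Big\},\qquad N(Z)=\sum_{\xi\in Z}\omega(\xi).
$$
The product expansion gives Jensen's formula
$$
\log|g|_r=\log|g|_1+\sum_\xi\omega(\xi)\ord_\xi g\qquad(0\ne g\in\Acal).
$$
If $f=g/h$ with $g,h\in\Acal$ without common zeros, the \emph{height} of $f$ is $H(f)=\log\max\{|g|_r,|h|_r\}$. It is well defined up to $O(1)$, and tends to infinity if $f$ is non-constant. Up to $O(1)$ we have $H(f^n)=|n|H(f)$, both $H(f_1\pm f_2)$ and $H(f_1f_2)$ are at most $H(f_1)+H(f_2)$, and
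\begin{equation}\label{FMT}
\sum_\xi\omega(\xi)\max\{0,\ord_\xi f\}\le H(f)+O(1)\qquad(f\ne0).
\end{equation}
We need the following weak form of the second main theorem.

\begin{lemma}\label{LemmaSMT}
Let $\Pi\in K[X]$ be separable of degree $m$, and let $f\in\Mcal$ satisfy $df/dt\neq0$. The set $Z$ of simple zeros of $\Pi(f)$ satisfies $N(Z)\ge(m-5)H(f)+O(1)$.
\end{lemma}
\begin{proof}
Write $f=g/h$ as above and let $G=\prod(g-ch)$, where $c$ runs over the roots of $\Pi$. Any two factors have the same $K$-span as $g,h$. So they have no common zero, and for each $r$ all factors but at most one satisfy $\log|g-ch|_r\ge H(f)+O(1)$. The remaining one has $|g-ch|_r\ge|g-ch|_1>0$. Hence $\log|G|_r\ge(m-1)H(f)+O(1)$.

The simple zeros of $G$ are the points of $Z$. A zero of $G$ of order $k\ge2$ is a zero of order at least $k-1\ge k/2$ of $W=h\,dg/dt-g\,dh/dt\ne0$. Since $\log|W|_r\le2H(f)+O(1)$, Jensen's formula gives $\log|G|_r\le N(Z)+4H(f)+O(1)$.
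\end{proof}

Suppose that $\cha K=p>0$. If $f=g/h$ has derivative zero, then $gh^{p-1}$ is a series in $t^p$, so $f$ is a $p$-th power in $\Mcal$. A non-constant $f$ has a zero or a pole, of finite order. Hence it can be written uniquely as
$$
f=f_0^{\iota(f)},\qquad df_0/dt\neq0,\qquad\iota(f)\in\{1,p,p^2,\dots\}.
$$
If $\iota(f)<\iota(g)$, then $fg$ is non-constant and $\iota(fg)=\iota(f)$.

\section{Analytic solutions of Pell equations}\label{SecPell}

Given a ring $B$ and $f\in B$, write $B[\eps]=B\oplus B\eps$ with $\eps^2=f\eps-1$. Then $\eps+\eps^{-1}=f$, and the norm of $X+Y\eps$ is $X^2+fXY+Y^2$. Taking $B=\Z[t]$ and $f=t$, we define $x_n,y_n,\tau_n\in\Z[t]$ by
$$
\eps^n=x_n+y_n\eps,\qquad\tau_n=\eps^n+\eps^{-n}=2x_n+ty_n\qquad(n\in\Z).
$$
For $n\ne0$ the polynomial $\tau_n$ is monic of degree $|n|$. Modulo $t-2$ we have $(\eps-1)^2=0$, so
\begin{equation}\label{AtTwo}
x_n(2)=1-n,\qquad y_n(2)=n.
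\end{equation}
Since $\eps^n$ is a root of $Z^2-\tau_nZ+1$, we also have
\begin{equation}\label{Compose}
\eps^{kn}=x_k(\tau_n)+y_k(\tau_n)\eps^n.
\end{equation}

\begin{theorem}\label{ThmPell}
Let $f\in\Acal$ be non-constant. In every characteristic, the solutions in $\Acal$ of $X^2+fXY+Y^2=1$ are exactly the pairs $\pm(x_n(f),y_n(f))$ with $n\in\Z$.
\end{theorem}
\begin{proof}
These pairs are solutions because $\eps$ has norm $1$. Conversely, given a solution $(X,Y)$, define solutions $(X_n,Y_n)$ by $X_n+Y_n\eps=(X+Y\eps)\eps^n$. It suffices to show that some $Y_n$ is zero, for then $X_n=\pm1$. From $X_n=-Y_{n-1}$ and $Y_{n+1}=X_n+fY_n$ we obtain
$$
Y_{n-1}+Y_{n+1}=fY_n,\qquad Y_{n-1}Y_{n+1}=Y_n^2-1.
$$
Fix $r_0$ with $|f|_{r_0}>1$, and suppose that $|Y_n|_{r_0}\ge1$. By the first identity, one of $|Y_{n\pm1}|_{r_0}$ is at least $|f|_{r_0}|Y_n|_{r_0}$. By the second, the other is at most $|Y_n|_{r_0}/|f|_{r_0}$. Repeating this, we reach an index $n$ with $|Y_n|_{r_0}<1$.

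Put $U=Y_n$, $V=Y_{n-1}$ and $W=Y_{n+1}$. Suppose that $U$ is non-constant, and let $r_1>r_0$ be the least radius with $|U|_{r_1}=1$. For $r_0\le r<r_1$ we have $|V|_r|W|_r=1$. Both factors are continuous and non-decreasing, so they are equal to constants $\alpha$ and $\alpha^{-1}$ on $[r_0,r_1]$. As $|V+W|_{r_1}=|f|_{r_1}>1$, we have $\alpha\neq1$. Therefore $|fU|_r=\max\{\alpha,\alpha^{-1}\}$ throughout $[r_0,r_1]$. This contradicts $|fU|_{r_0}<|f|_{r_0}\le|fU|_{r_1}$.

Thus $U$ is constant and $VW=U^2-1\in K^\times$. So $V$, $W$ and $fU=V+W$ are constant, which forces $U=0$.
\end{proof}

If $\cha K\ne2$ and $X^2-(f^2-1)Y^2=1$, then $(X-fY,Y)$ solves the equation of Theorem \ref{ThmPell} with parameter $2f$. Hence
$$
X+Y\sqrt{f^2-1}=\pm\big(f+\sqrt{f^2-1}\big)^n
$$
for some $n\in\Z$. So Problem 8.2 of \cite{GP} has a positive answer, and Theorem \ref{ThmPell} itself settles the variant for characteristic $2$.

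\section{The case of a fixed parameter}\label{SecFixed}

In this section $B\subseteq\Acal$ is a ring of entire functions and $f\in B$ is non-constant. All formulas are in the language of rings, with $f$ as a free variable, and they depend neither on $B$ nor on the characteristic.

\subsection{Addition and divisibility}
Consider the formula
$$
\pi(f,X,Y):\quad (X^2+fXY+Y^2=1)\wedge(f-2\mid X+Y-1).
$$
No non-zero constant is divisible by $f-2$. So by Theorem \ref{ThmPell} and \eqref{AtTwo}, this formula defines the set of pairs $(x_n(f),y_n(f))$. These pairs are distinct, since $K[f][\eps]=K[\eps,\eps^{-1}]$ is a ring of Laurent polynomials. We say that $(x_n(f),y_n(f))$ \emph{represents $n$ in base $f$}.

The integers $0$ and $1$ are represented by $(1,0)$ and $(0,1)$, and addition corresponds to multiplication in $B[\eps]$. Moreover, for $d\neq0$,
\begin{equation}\label{Divis}
d\mid n\text{ in }\Z\quad\Longleftrightarrow\quad y_d(f)\mid y_n(f)\text{ in }B.
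\end{equation}
Indeed, \eqref{Compose} gives $y_{kd}=y_k(\tau_d)y_d$. Conversely, suppose that $y_d(f)\mid y_n(f)$. Lemma \ref{LemmaDiv} and the identity $(\eps-\eps^{-1})y_n=\eps^n-\eps^{-n}$ show that $\eps^{2d}-1$ divides $\eps^{2n}-1$ in $K[\eps,\eps^{-1}]$, so $d\mid n$.

\begin{lemma}\label{LemmaGrading}
Let $J,c,i,j\in\Z$ with $J\ne0$. If $\eps^i\equiv\eps^j$ modulo $\tau_J(f)-c$ in $B[\eps]$, then $i\equiv j\pmod J$.
\end{lemma}
\begin{proof}
By Lemma \ref{LemmaDiv}, applied to both coordinates, $\eps^i=\eps^j$ holds in the ring $K[\eps,\eps^{-1}]/(\eps^J+\eps^{-J}-c)$. This ring is non-zero and graded by $\Z/J\Z$, and $\eps^i$, $\eps^j$ are homogeneous units of degrees $i$, $j$.
\end{proof}

\subsection{Multiplication}

\begin{lemma}\label{LemmaMult}
Let $l,m,n\in\Z$. Then $l=mn$ if and only if there are an odd integer $J$ and $X,Y\in B$ such that, with $h=f+(\tau_n(f)-f)\tau_J(f)$,
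\begin{enumerate}
\item $4d+1$ and $4d-1$ divide $J$ for each $d\in\{l,m,n\}$;
\item $\pi(h,X,Y)$ holds;
\item $X+Y\eps\equiv\eps^m$ modulo $\tau_J(f)$ in $B[\eps]$;
\item $X+Y\eps^n\equiv\eps^l$ modulo $\tau_J(f)-1$ in $B[\eps]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be odd. If $n=\pm1$ then $h=f$, and otherwise $h$ is a polynomial in $f$ of degree at least $2$. So $h$ is non-constant, and (2) means that $(X,Y)=(x_k(h),y_k(h))$ for some $k\in\Z$. We have $h\equiv f$ modulo $\tau_J(f)$, and $h\equiv\tau_n(f)$ modulo $\tau_J(f)-1$. By \eqref{Compose}, conditions (3) and (4) become
$$
\eps^k\equiv\eps^m\pmod{\tau_J(f)},\qquad\eps^{kn}\equiv\eps^l\pmod{\tau_J(f)-1}.
$$
If $l=mn$, take $k=m$ and any odd $J$ satisfying (1).

Conversely, assume (1)--(4). Lemma \ref{LemmaGrading} gives $k\equiv m$ and $kn\equiv l$ modulo $J$, so $J$ divides $l-mn$. Let $D=\max\{|l|,|m|,|n|\}$. Since $4D+1$ and $4D-1$ are coprime, (1) gives $|J|\ge|16D^2-1|>D^2+D\ge|l-mn|$. Hence $l=mn$.
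\end{proof}

When $l,m,n,J$ are represented in base $f$, all the conditions of Lemma \ref{LemmaMult} are positive existential, by \eqref{Divis}. Together with the DPRM theorem, this proves the next result.

\begin{theorem}\label{ThmFixed}
For each recursively enumerable $S\subseteq\Z^k$ there is a positive existential formula of the language of rings which, for every ring of entire functions $B$ and every non-constant $f\in B$, defines with parameter $f$ the tuples that represent elements of $S$ in base $f$.
\end{theorem}

Taking $f=t$ gives the second assertion of Theorem \ref{MainEntire}.

\subsection{Entire curves}

\begin{proof}[Proof of Theorem \ref{ThmBrody}]
Rewrite $G=0$ as an elementary system and translate it into base $f$ as above. We obtain a system $\Sigma$ of polynomial equations over $\Z$ in unknowns $f,w_1,\dots,w_n$. If $G$ has an integer zero, then $\Sigma$ has a solution in $K[t]$ with $f=t$. If $\Sigma$ has a solution in $\Acal$ with $f$ non-constant, then $G$ has an integer zero.

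The unknowns $w_i$ are introduced successively, in one of two ways:
\begin{itemize}
\item as a pair $X,Y$ with $X^2+hXY+Y^2=1$;
\item as a witness $z$ of a divisibility, with $dz=e$.
\end{itemize}
Here $h,d,e$ are polynomials in $f$ and the earlier unknowns. Let $\Delta$ be the product of all the $h^2-4$ and all the $d$. In the solutions with $f=t$, each $h$ is non-constant and each $d$ is non-zero, so $\Delta\neq0$. Take the affine scheme defined by $\Sigma$ and $cc'=1$, where $c,c'$ are new unknowns, and let $V_G$ be the complement in it of the closed set
$$
\Delta=\prod_i(w_i-c)=0.
$$

If $G$ has an integer zero, take a solution with $f=t$, and choose $c\in K^\times$ different from the values of the $w_i$ at the finitely many zeros of $\Delta$. This gives a non-constant map $\A^1_K\to V_G\otimes K$.

Suppose that $G$ has no integer zero. An analytic map $\A^1_K\to V_G\otimes K$ is given by entire functions, and $f,c,c'$ must be constant. If $\Delta$ vanishes identically, then each $w_i-c$ has no zeros, so it is constant. Otherwise the $w_i$ are constant by induction. This is clear for $z=e/d$. If $h$ is constant and $h^2\neq4$, then $X^2+hXY+Y^2$ is a product of two independent linear forms over $K$. Both are units of $\Acal$, so $X$ and $Y$ are constant.
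\end{proof}

\section{The $p^s$-th power relation}\label{SecFrob}

In this section $\cha K=p>0$ and $F$ is a subfield of $\Mcal$. For $q\in p^{\Z}$, the equation $u'=u^q$ is read in the perfect closure of $\Mcal$. Lemma \ref{LemmaFrob} below and its proof are a variant of Pasten's \cite{Pasten}. Characteristic $2$ was handled for algebraic function fields by Daans \cite{Daans} with Artin--Schreier equations; we use cubes instead.

Divide the primes into five \emph{blocks}: $\{2\}$, $\{3\}$, $\{5\}$, $\{7\}$ and $\{p\ge11\}$. These are singled out by the sentences $2=0$, $3=0$, $5=0$, $7=0$ and $210\neq0$. So a formula that depends only on the block can be made independent of $p$ by taking a disjunction of five cases, and we do this without further mention.

Put $\ell=3$ if $p=2$, and $\ell=2$ otherwise. Thus $p\equiv\pm1\pmod\ell$. For each block we fix monic $P_1,\dots,P_k\in\Z[X]$ of a common degree $d$, distinct and irreducible modulo $p$, such that $k\ge4$ and
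\begin{equation}\label{Many}
kd>6+\sum_{|j|\le d/2}(1+p^{|j|}).
\end{equation}
For $p\ge11$ take $P_i=X-i$ with $1\le i\le9$. For $p\le7$ take a large prime $d$ and lifts of all monic irreducible polynomials of degree $d$, so that $kd=p^d-p$. In all cases $kd\ge9$.

Let $\Pi=P_1\cdots P_k$. For non-constant $u\in\Mcal$, let $Z(u)$ be the set of simple zeros of $\Pi(u_0)$. By Lemma \ref{LemmaSMT},
\begin{equation}\label{Simple}
N(Z(u))\ge(kd-5)H(u_0)+O(1)\ge4H(u_0)+O(1).
\end{equation}
At each point of $Z(u)$ the function $\Pi(u)$ has order $\iota(u)$, which is prime to $\ell$. Define
$$
\rho(u,u'):\quad\bigwedge_{i=1}^k\exists z\neq0\ \big(P_i(u')=P_i(u)z^\ell\ \vee\ P_i(u')=P_i(u)^{\ell-1}z^\ell\big).
$$

\begin{lemma}\label{LemmaFrob}
Let $u,u'\in F$. If $u'=u^q$ for some $q\in p^\Z$, then $F$ satisfies $\rho(u,u')$. The converse holds if $u$ is non-constant.
\end{lemma}
\begin{proof}
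If $u'=u^q$, then one of $P_i(u)$, $P_i(u')$ is a power of the other with exponent $\equiv\pm1\pmod\ell$. This gives the first assertion.

Suppose that $u$ is non-constant and $\rho(u,u')$ holds. Then
$$
\ord_\xi P_i(u')\equiv\pm\ord_\xi P_i(u)\pmod\ell
$$
for all $i$ and $\xi$. If $\xi\in Z(u)$, then $u_0(\xi)$ is a root of some $P_i$, and $\ord_\xi P_i(u')\neq0$. So $u'$ is non-constant, and $u'_0(\xi)$ is either $\infty$ or a root of $P_i$. In the latter case it equals $u_0(\xi)^{p^j}$ for some $j$ with $|j|\le d/2$. Thus each point of $Z(u)$ is a zero of one of the functions
$$
1/u_0',\qquad u_0'-u_0^{p^j}\quad(0\le j\le d/2),\qquad u_0-(u_0')^{p^j}\quad(0<j\le d/2).
$$
If one of these functions is zero, we are done. Otherwise \eqref{FMT} and \eqref{Simple} give
$$
(kd-5)H(u_0)\le\Big(1+\sum_{|j|\le d/2}(1+p^{|j|})\Big)\max\{H(u_0),H(u_0')\}+O(1).
$$
By symmetry the same bound holds for $(kd-5)H(u_0')$. This contradicts \eqref{Many}.
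\end{proof}

Next we transfer an exponent from one function to another. Define
$$
\gamma(x,x';y,y'):\quad(y\neq0)\wedge\bigwedge_{i=1}^4\rho\big(P_i(x)y,\,P_i(x')y'\big).
$$

\begin{lemma}\label{LemmaSync}
Let $x,x',y,y'\in F$, with $x$ non-constant, $y\ne0$ and $x'=x^q$ for some $q\in p^\Z$. Then $F$ satisfies $\gamma(x,x';y,y')$ if and only if $y'=y^q$.
\end{lemma}
\begin{proof}
If $y'=y^q$, apply Lemma \ref{LemmaFrob}. Conversely, assume $\gamma$. The classes $e_i$ of the $P_i(x)$ in the vector space $(\Mcal^\times/K^\times)\otimes\Q$ are linearly independent, because $x$ is transcendental over $K$. Hence $P_i(x)y$ is non-constant for at least three indices $i\le4$. For these, $P_i(x)^qy'=(P_i(x)y)^{q_i}$ with $q_i\in p^\Z$. So $(q-q_i)e_i$ lies in the span of the classes of $y$ and $y'$. That span has dimension at most $2$, so some $q_i$ equals $q$, and then $y'=y^q$.
\end{proof}

\section{Uniform interpretation in rings of entire functions}\label{SecEntire}

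Let $B$ be a ring of entire functions. To eliminate the parameter from Theorem \ref{ThmFixed} we have to compare different bases. The following condition gives a lower bound for the characteristic. For an integer $M\ge1$ represented in base $f$, let $\eta(f,M)$ say that there are $U,V,a,b\in B$ with
$$
U^2-2V^2=1,\qquad2V\neq0,\qquad V=a\,y_M(f)+b\,(f-2).
$$

\begin{lemma}\label{LemmaGuard}
If $\eta(f,M)$ holds, then $M\neq0$ in $B$. If $\cha B=0$, then $\eta(f,M)$ holds.
\end{lemma}
\begin{proof}
By \eqref{AtTwo}, the last equation says that $V$ lies in the ideal $(M,f-2)$. If $\eta(f,M)$ holds, then $2\neq0$ and $U\pm\sqrt2\,V$ are units of $\Acal$. So $V$ is a non-zero constant, and it is not divisible by $f-2$. Hence $M\ne0$ in $B$. For the second assertion, let $U+V\sqrt2$ be a positive power of $3+2\sqrt2$ that is congruent to $1$ modulo $M$ in $\Z[\sqrt2]$.
\end{proof}

\begin{lemma}\label{LemmaEq}
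There is a positive existential $L_T$-formula, independent of $B$, which holds for a representation of $m$ in base $f$ and a representation of $n$ in base $g$ if and only if $m=n$.
\end{lemma}
\begin{proof}
Fix a recursive injection $e:\Z\to\N$. We take the disjunction of the following two conditions. Both are positive existential by Theorem \ref{ThmFixed}, applied separately in the bases $f$ and $g$.
\begin{itemize}
\item[(A)] $\eta(f,(2|m|)!)$ and $\eta(g,(2|n|)!)$ hold, and there are $X,Y\in B$ with
$$
\pi\big(2+(f-2)(g-2),X,Y\big),\quad f-2\mid Y-y_m(f),\quad g-2\mid Y-y_n(g).
$$
\item[(B)] There are primes $\lambda$ and $\mu$, represented in the bases $f$ and $g$ respectively, such that $f-2\mid y_\lambda(f)$, $g-2\mid y_\mu(g)$, and the fraction field of $B$ satisfies
$$
\gamma\big(f,\tau_{\lambda^{e(m)}}(f);\,g,\tau_{\mu^{e(n)}}(g)\big).
$$
\end{itemize}

In (A), the pair $(X,Y)$ represents some integer $k$ in the non-constant base $2+(f-2)(g-2)$. By \eqref{AtTwo}, the two divisibilities say that $m=k=n$ in $B$. So in characteristic zero (A) is equivalent to $m=n$, by Lemma \ref{LemmaGuard}. In characteristic $p$ it gives $m\equiv n\pmod p$ and $p>2\max\{|m|,|n|\}$, so it still implies $m=n$.

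In (B), the divisibilities say that $\lambda=\mu=0$ in $B$. So (B) fails in characteristic zero, and in characteristic $p$ it forces $\lambda=\mu=p$. In that case $\tau_{p^s}=t^{p^s}$, and Lemma \ref{LemmaSync} shows that (B) is equivalent to $e(m)=e(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainEntire}]
Take as domain the triples $(f,X,Y)$ satisfying $T(f)\wedge\pi(f,X,Y)$, and send such a triple to the integer that $(X,Y)$ represents in base $f$. The preimages of $0$ and $1$ are given by $(X,Y)=(1,0)$ and $(X,Y)=(0,1)$. Equality is given by Lemma \ref{LemmaEq}. For addition and multiplication, use Lemma \ref{LemmaEq} to move all three arguments to the base of the first, and apply Theorem \ref{ThmFixed}.
\end{proof}

\section{Uniform interpretation in rings of meromorphic functions}\label{SecMero}

\subsection{Outline of the proof of Theorem \ref{MainMero}}
Let $B\subseteq\Mcal$ be a ring of meromorphic functions of characteristic $p>0$, with fraction field $F$. We keep the notation of Section \ref{SecFrob}, and for $q\in p^\Z$ we write $\bar q=\max\{q,q^{-1}\}$. The domain of the interpretation is the set of pairs $(u,u')\in B^2$ satisfying $T(u)\wedge\rho(u,u')$. By Lemma \ref{LemmaFrob}, such a pair has $u'=u^{p^s}$ for a unique $s\in\Z$, and we send it to $s$. This map is surjective, as one sees from the pairs $(f,f^{p^s})$ and $(f^{p^s},f)$ with $s\ge0$. There are three steps.
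\begin{itemize}
\item[Step 1.] We bound heights by an existential condition.
\item[Step 2.] We express the solvability in $\Z[1/p]$ of elementary systems involving the numbers $p^s$.
\item[Step 3.] We define $\Z$ in $\Z[1/p]$ and apply the DPRM theorem.
\end{itemize}

\subsection{Step 1}
Let $x\in F$ be non-constant and let $x'=x^q\in F$, where $1\neq q\in p^\Z$. For each pair $(i,j)\neq(0,0)$ with $0\le i,j<\ell$, put
$$
\varphi_{ij}(w)=w^i(w-1)^j(w-x)^{\ell-1}(w-x').
$$
Let $e=0$ if $i\neq0$, and $e=1$ otherwise. Thus $x$, $x'$ and $e$ are roots of $\varphi_{ij}$ of multiplicity prime to $\ell$. Let $\delta_{ij}(x,x',h)$ say that there are commuting $6\times6$ matrices $W,Y$ over $F$ with
$$
Y^\ell=\varphi_{ij}(W),\qquad\det Y\neq0,\qquad\det(W-x)=h\det(W-e).
$$
Let $\sigma(x,x',g)$ say that there are $c,z,h_{ij}\in F$ such that $\gamma(x,x';c,c)$ and all the $\delta_{ij}(x,x',h_{ij})$ hold, and
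$$
g=c\,u\,z^\ell\prod_{i,j}h_{ij},
$$
where $u$ is one of the monomials in $x$, $x-1$, $x'$, $x'-1$, $x'-x$ with exponents in $\{0,\dots,\ell-1\}$. This is an existential formula. By Lemma \ref{LemmaSync}, the condition on $c$ means $c\in\F_{\bar q}^\times$. If $\sigma(x,x',g)$ holds, then so does $\sigma(x,x',gz^\ell)$ for all $z\in F$, including $z=0$.

\begin{lemma}\label{LemmaSound}
Suppose that $g\neq0$ and that $\sigma(x,x',g)$ holds. Then $\ell$ divides $\ord_\xi g$ for every $\xi\in K$ with $x(\xi)\notin\F_{\bar q}\cup\{\infty\}$.
\end{lemma}
\begin{proof}
The functions $0,1,x,x'$ take distinct finite values at $\xi$. So it suffices to prove that $\delta_{ij}(x,x',h)$ implies $\ell\mid\ord_\xi h$.

Let $E=K((t-\xi))$, and take a composition series of $E^6$ as a module over $E[W,Y]$. Each factor is a finite field extension $L$ of $E$, on which $W,Y$ act as elements $w,y$ with $y^\ell=\varphi_{ij}(w)\neq0$. Moreover, $h$ is the product over these factors of the norms of $\psi=(w-x)/(w-e)$. Let $v$ be the normalized discrete valuation of $L$. Since $\ord_\xi\circ\,\mathrm{Norm}_{L/E}$ is an integer multiple of $v$, it is enough to show that $\ell\mid v(\psi)$.

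If $v(w)<0$, then $v(\psi)=0$. Otherwise at most one of $w$, $w-1$, $w-x$, $w-x'$ is a non-unit. If it is $w-x$ or $w-e$, then its valuation is divisible by $\ell$, because $y^\ell=\varphi_{ij}(w)$ and its exponent in $\varphi_{ij}$ is prime to $\ell$.
\end{proof}

\begin{lemma}\label{LemmaComplete}
Let $g\in\F_p(x)$. Then $\sigma(x,x^{p^s},g)$ holds for all sufficiently divisible $s>0$.
\end{lemma}
\begin{proof}
We may assume that $g\ne0$. Write
$$
g=c_0\,x^\alpha(x-1)^\beta\prod_\mu\mu(x)^{n_\mu},
$$
where $c_0\in\F_p^\times$ and $\mu$ runs over finitely many monic irreducible polynomials over $\F_p$ other than $X$ and $X-1$. Take $q=p^s$ such that $q\equiv1\pmod\ell$ and every $\mu$ splits over $\F_q$. Put $x'=x^q$ and $F_0=\F_p(x)$.

Let $C_{ij}$ be the smooth projective model over $F_0$ of $y^\ell=\varphi_{ij}(w)$. It is a tame cover of degree $\ell\le3$ of the $w$-line with at most five branch points, so its genus is at most $3$. The cover is totally ramified over $x$, $x'$ and $e$, at rational points $A_x$, $A_{x'}$ and $A_e$. The function $\psi=(w-x)/(w-e)$ has divisor $\ell A_x-\ell A_e$. For a divisor $D=\sum n_AA$ supported away from $A_x$ and $A_e$, we write
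$$
\psi(D)=\prod_A\mathrm{Norm}_{F_0(A)/F_0}(\psi(A))^{n_A}.
$$

Let $a\in\F_q$ be a root of $\mu$. The group $\F_p(a)^\times$ is cyclic, so it has at most $\ell$ classes modulo $\ell$-th powers. Hence $a^i(a-1)^j=b^\ell$ for some $b\in\F_p(a)$ and some pair $(i,j)\ne(0,0)$ as above. We assign $\mu$ to one such pair. Since $a-x'=(a-x)^q$, we have
$$
\varphi_{ij}(a)=b^\ell(a-x)^{q+\ell-1},
$$
which is an $\ell$-th power in $F_0(a)$. So $C_{ij}$ has a closed point $A_\mu$ with $w(A_\mu)=a$ and residue field $F_0(a)$. It satisfies $\psi(D)=\mu(x)/\mu(e)$ for $D=A_\mu$.

Fix $(i,j)$. Let $D_0=nA_{x'}+\sum n_\mu A_\mu$, where the sum is over the $\mu$ assigned to $(i,j)$ and $n\in\Z$ is chosen so that $\deg D_0=6$. This degree is at least twice the genus, so the linear system of $D_0$ has no base points. As $F_0$ is infinite, there is an effective divisor $D=D_0+\dv\chi$ over $F_0$ that avoids the zeros and poles of $y$. Weil reciprocity gives
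$$
\psi(D)/\psi(D_0)=\psi(\dv\chi)=\chi(\dv\psi)=\big(\chi(A_x)/\chi(A_e)\big)^\ell.
$$
Let $W,Y$ be the matrices of multiplication by $w,y$ on the coordinate ring of the finite scheme $D$, which has dimension $6$ over $F_0$. They witness $\delta_{ij}(x,x',h_{ij})$ for $h_{ij}=\psi(D)$. Modulo $\ell$-th powers of $F_0^\times$ we therefore have
$$
h_{ij}\equiv\psi(D_0)=\Big(\frac{x'-x}{x'-e}\Big)^n\prod_{\mu\text{ assigned to }(i,j)}\Big(\frac{\mu(x)}{\mu(e)}\Big)^{n_\mu}.
$$
Multiplying over all $(i,j)$ gives the required expression for $g$, with $c\in\F_p^\times$.
\end{proof}

Call $g\in F^\times$ \emph{$(x,q)$-bounded} if $\sigma(x,x^q,\Pi(g))$ and $\sigma(x,x^q,\Pi(xg))$ both hold.

\begin{lemma}\label{LemmaHeight}
If $g$ is non-constant and $(x,q)$-bounded, then
$$
H(g)\le2\bar qH(x)+O(1)\qquad\text{and}\qquad\iota(x)\le2\bar q\,\iota(g).
$$
\end{lemma}
\begin{proof}
We omit the terms $O(1)$. By Lemma \ref{LemmaSound}, the function $x_0$ maps $Z(g)$ into $\F_{\bar q}\cup\{\infty\}$. So \eqref{FMT} and \eqref{Simple} give $4H(g_0)\le(\bar q+1)H(x_0)$, and hence $H(g_0)\le\bar qH(x_0)$. In the same way $H((xg)_0)\le\bar qH(x_0)$ if $xg$ is non-constant.

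If $\iota(g)\le\iota(x)$, we get $H(g)\le\bar qH(x)$. If $\iota(g)>\iota(x)$, then $\iota(xg)=\iota(x)$, so $H(g)\le H(xg)+H(x)\le(\bar q+1)H(x)$. This proves the first bound.

For the second we may assume that $\iota(g)<\iota(x)$. Then $\iota(xg)=\iota(g)$, and
$$
\iota(x)H(x_0)=H(x)\le H(xg)+H(g)\le2\bar q\,\iota(g)H(x_0).
$$
The bound follows because $H(x_0)\to\infty$.
\end{proof}

\subsection{Step 2}
The congruences used for products in the next proof come from Pheidas \cite{Pheidas87}.

\begin{lemma}\label{MainLemma}
Let $\Sigma$ be an elementary system in $b_1,\dots,b_n$, and let $m\le n$. There is a positive existential $L_T$-formula, independent of $B$ and $p$, with the following property. It holds for pairs $(u_1,u_1^{q_1}),\dots,(u_m,u_m^{q_m})$ of the domain if and only if $\Sigma$ has a solution in $\Z[1/p]$ with $b_i=q_i$ for $i\le m$.
\end{lemma}
\begin{proof}
Fix an integer $\kappa$ with $2^{\kappa-4}>8n^2$. The formula says that there are a non-constant $x\in B$, an exponent $1\ne q\in p^\Z$ and $g_1,\dots,g_n\in F^\times$ such that, with $X=\Pi(x)$ and $Q=q^\kappa$,
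\begin{enumerate}
\item each $g_i$ is $(x,q)$-bounded;
\item $g_i=X^{q_i}$ for $i\le m$;
\item $g_i=X$ for each equation $b_i=1$, and $g_ig_j=g_k$ for each equation $b_i+b_j=b_k$;
\item for each equation $b_ib_j=b_k$ there are $Q'\in p^\Z$ and $z_1,z_2\in F^\times$ with
$$
X^{Q'-1}=g_i^{Q-1}z_1^{(Q-1)^2},\qquad g_j^{Q'-1}=g_k^{Q-1}z_2^{(Q-1)^2}.
$$
\end{enumerate}
Here a quantifier over $q$ or $Q'$ stands for a quantifier over the $x'\in F$ satisfying $\rho(x,x')$. Raising to the powers $q$, $Q'$ and $q_i$ is expressed with $\gamma$, all intermediate powers being required to lie in $F$. So the formula is positive existential.

\emph{Suppose that $\Sigma$ has a solution $(b_i)$ as in the statement.} Let $D$ be a power of $p$ with all $Db_i\in\Z$. Take a non-constant $f\in B$ and put $x=f^D$. Then $X^b=\Pi(f)^{Db}\in\F_p(f)$ for every $b\in D^{-1}\Z$. Put $g_i=X^{b_i}$, so that (2) and (3) hold.

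Every $g\in\F_p(f)^\times$ differs from $g^{D^2}\in\F_p(x)$ by an $\ell$-th power, since $D^2\equiv1\pmod\ell$. So by Lemma \ref{LemmaComplete} we can choose $q>1$ satisfying (1).

For (4), choose an integer $M\ge1$ with $M\equiv b_i$ modulo $Q-1$ in $\Z[1/p]$, and put $Q'=Q^M$. The integer $M'=(Q'-1)/(Q-1)$ is congruent to $M$ modulo $Q-1$. As $Q-1$ is prime to $p$, the numbers
$$
a_1=\frac{M'-b_i}{Q-1},\qquad a_2=\frac{M'b_j-b_k}{Q-1}
$$
lie in $D^{-1}\Z$. Take $z_1=X^{a_1}$ and $z_2=X^{a_2}$.

\emph{Suppose that the formula holds.} Choose $\xi\in Z(x)$ for which $S=\sum_i|\ord_\xi g_i|$ is minimal. Applying \eqref{FMT} to each $g_i^{\pm1}$, and then Lemma \ref{LemmaHeight}, we get
$$
S\cdot N(Z(x))\le2\sum_iH(g_i)+O(1)\le4n\bar q\,\iota(x)H(x_0)+O(1).
$$
By \eqref{Simple}, it follows that $S\le n\bar q\,\iota(x)$.

Consider the homomorphism $\nu=\ord_\xi/\iota(x)$ from $\Mcal^\times$ to $\Z[1/p]$. It satisfies $\nu(X)=1$. Put $b_i=\nu(g_i)$, so that $|b_i|\le n\bar q$. If $g_i$ is constant then $b_i=0$, and otherwise $\iota(g_i)$ divides $\ord_\xi g_i$. So by Lemma \ref{LemmaHeight}, the $b_i$ have a common denominator $D\le2\bar q$ which is a power of $p$.

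By (2) and (3), we have $b_i=q_i$ for $i\le m$, and the linear equations of $\Sigma$ hold. Applying $\nu$ to (4) gives
$$
\frac{Q'-1}{Q-1}=b_i+(Q-1)\nu(z_1),\qquad\frac{Q'-1}{Q-1}\,b_j=b_k+(Q-1)\nu(z_2).
$$
Hence $b_ib_j\equiv b_k$ modulo $Q-1$ in $\Z[1/p]$, and the integer $D^2(b_ib_j-b_k)$ is divisible by $\bar q^{\,\kappa}-1$. Its absolute value is at most $4\bar q^2\cdot2n^2\bar q^2<\bar q^{\,\kappa}-1$. Therefore $b_ib_j=b_k$.
\end{proof}

\subsection{Step 3 and conclusion of the proof}
We use the following result of Poonen \cite[Lemma 2.5]{Poonen}. For $a,b\in\Q^\times$ with $a>0$, let $S_{a,b}$ be the set of numbers $2z_1$, where $(z_1,\dots,z_4)$ runs over the rational solutions of $z_1^2-az_2^2-bz_3^2+abz_4^2=1$. Then
\begin{equation}\label{Quat}
S_{a,b}+S_{a,b}+\{0,1,\dots,2309\}=\bigcap_{(a,b)_\lambda=-1}\Z_{(\lambda)},
\end{equation}
where $\lambda$ runs over the primes and $(a,b)_\lambda$ is the Hilbert symbol.

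\begin{lemma}\label{LemmaZ}
The set $\Z$ is positive existentially definable in the ring $\Z[1/p]$, by a formula without parameters that depends only on whether $p=2$.
\end{lemma}
\begin{proof}
We can quantify over $\Q$ by using fractions whose denominator is $1$ plus a sum of four squares. It suffices to define a non-empty set of pairs $(a,b)$ with $a>0$ and $(a,b)_p=-1$. Indeed, for every such pair the set \eqref{Quat} meets $\Z[1/p]$ exactly in $\Z$.

For $p=2$ take the pair $(5,2)$. For odd $p$ take the pairs in $\Z[1/p]$ such that $a=5+8(z_1^2+\dots+z_4^2)$ for some $z_i\in\Z[1/p]$, $b$ is twice a unit, and $b$ is a square modulo $a$. Such a pair has $(a,b)_\infty=1$ and $(a,b)_2=-1$. At a prime $\lambda\nmid2p$, either $a$ and $b$ are both units or $b$ is a $\lambda$-adic square, so $(a,b)_\lambda=1$. Hilbert reciprocity gives $(a,b)_p=-1$.

To see that such pairs exist, take $b=2p$ and a prime $a\equiv5\pmod8$ that is a non-residue modulo $p$. Then $2$ and $p$ are both non-residues modulo $a$, so $b$ is a residue.
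\end{proof}

\begin{proof}[Proof of Theorem \ref{MainMero}]
Let $S\subseteq\Z^m$ be recursively enumerable. Then so is
$$
S^*=\{(\lambda^{s_1},\dots,\lambda^{s_m}):\lambda\text{ prime},\ (s_1,\dots,s_m)\in S\}\subseteq\Q^m.
$$
By unique factorization, $(p^{s_1},\dots,p^{s_m})\in S^*$ if and only if $(s_1,\dots,s_m)\in S$.

Apply the DPRM theorem to the set of $(c_0,\dots,c_m)\in\Z^{m+1}$ with $c_0\neq0$ and $(c_1/c_0,\dots,c_m/c_0)\in S^*$. With Lemma \ref{LemmaZ}, this gives a positive existential definition of $S^*\cap\Z[1/p]^m$ in $\Z[1/p]$ that depends only on the block of $p$. By Lemma \ref{MainLemma}, the preimage of $S$ in our domain is defined by a positive existential $L_T$-formula independent of $B$ and $p$. It remains to take for $S$ the sets $\{0\}$ and $\{1\}$, the diagonal, and the graphs of addition and multiplication.
\end{proof}

\section{Open problems}\label{SecOpen}

We close with two cases that our methods do not reach.

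\subsection{The Archimedean case}
Theorem \ref{ThmPell} fails for complex entire functions, already for $f=t$ (see \cite[Section 8.2]{GP}), and we prove nothing about them. The geometric version of Problem 8.1 of \cite{GP} is the following.

\begin{problem}
Is the positive existential $L_T$-theory of the ring of complex entire functions of one variable decidable?
\end{problem}

\subsection{Meromorphic functions in characteristic zero}
Theorems \ref{MainEntire} and \ref{MainMero} use different formulas.

\begin{problem}
Is there one positive existential $L_T$-interpretation of $\Z$ that works for both classes, or even for all rings of meromorphic functions?
\end{problem}

A positive answer to either question would show that the positive existential $L_T$-theory of $\C(t)$ is undecidable. Indeed, a positive existential $L_T$-sentence true in $\Z[t]$ is true in $\C(t)$, and one true in $\C(t)$ is true in some $\overline{\F}_p(t)$, by specializing the coefficients of its witnesses.

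\end{document}
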